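\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}[1]{\|#1\|_{\rm HS}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Fisher--Huse inequality for spin glasses]
{macroscopic excitations and the Fisher--Huse inequality for short range spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Fisher--Huse inequality $\theta\leq(d-1)/2$ for the excitations of macroscopic volume of the Edwards--Anderson spin glass. The setting is a cube of side $L$ with free or periodic boundary conditions, in any dimension $d\geq2$. Within an energy of order $L^{(d-1)/2}$ above the minimum, there is any prescribed number of configurations which are almost orthogonal to each other and to the ground state. The analogous bound for the free energy holds at every temperature. For Gaussian couplings, we also find a macroscopic region whose energy cost is much smaller than the square root of the size of its boundary. For the above boundary conditions, this answers a question of Chatterjee. The proofs rest on a topological obstruction coming from the gauge symmetry of the disorder.
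\end{abstract}

\maketitle

\section{introduction}
\label{secintro}

The low temperature behavior of a magnet is governed by the energy needed to overturn a large region of its ground state. In a $d$--dimensional Ising ferromagnet, a region of linear size $L$ costs an energy of order $L^{d-1}$. In the Edwards--Anderson spin glass \cite{EA} the couplings have random signs, and the cost of a well chosen region is expected to be of order $L^{\theta}$ with a smaller exponent. This is the starting point of the droplet theory, see \cite{BM, FH1, FH2, McM}. Fisher and Huse argued that
\begin{equation}
\label{fh}
\theta\leq\frac{d-1}{2}\,.
\end{equation}
The rival descriptions of the spin glass phase (\cite{KM, MPV, PY}) predict that a positive fraction of the sample can be overturned even at a bounded cost. Thus, for excitations of macroscopic volume, \eqref{fh} is common to all these scenarios.

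A version of \eqref{fh} concerning boundary conditions is well understood. The difference between the free energies with periodic and antiperiodic boundary conditions has variance $O(L^{d-1})$, see \cite{ANSW, NS}. However, this compares two different Hamiltonians, and does not produce an excitation of either one. Excitations are harder to handle because the boundary condition which the ground state imposes on a region depends on the couplings inside that region.

For general Gaussian landscapes, many almost orthogonal low lying states (``multiple valleys'') can be deduced from superconcentration, see \cite{C1, DEZ}. This hypothesis fails in short range models, whose ground state energy has variance of the order of the volume (\cite{WA}). The closest result known to us is due to Chatterjee \cite{C2}. Let $\Delta(A)$ be the cost of overturning a set $A$ in the ground state on a cube of side $L$, and $\partial A$ its edge boundary. Call $A$ {\it macroscopic} if it contains between one quarter and three quarters of the sites. For Gaussian couplings, it is deduced in \cite{C2} from disorder chaos that some macroscopic $A$ satisfies
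$$
\frac{\Delta(A)}{|\partial A|}=O\big(L^{-1/2}\sqrt{\log L}\,\big)
$$
in probability. As far as $\Delta(A)$ itself is concerned, this does not improve on the order $L^{d-1}$ obtained by overturning half of the cube. The same paper leaves open the question whether $\Delta(A)/\sqrt{|\partial A|}$ can be made small, as the droplet theory predicts.

Here we prove \eqref{fh} for macroscopic excitations and answer this question, for free and periodic boundary conditions and every $d\geq2$. Our main result is Theorem \ref{main}. It provides any prescribed number of almost orthogonal configurations within an energy $O(L^{(d-1)/2})$ of the minimum. It also shows that, at any temperature, forcing two replicas to be almost orthogonal costs a free energy $O(L^{(d-1)/2})$. The couplings can have any symmetric law with finite moments, so the $\pm1$ model is included. For Gaussian couplings and every $\gamma<1/4$, we obtain in addition
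$$
\E\min_{A}\frac{\Delta(A)}{\sqrt{|\partial A|}}\leq CL^{-\gamma}\,,\qquad
\E\min_{A}\frac{\Delta(A)}{|\partial A|}\leq CL^{-(d-1)/2-\gamma}\,,
$$
where $A$ runs over the macroscopic sets. As in \cite{C2}, these sets are not required to be connected.

The idea is the following. A gauge transformation at a single site has a negligible effect on the sample. Yet the product of all of them reverses every spin, while leaving the couplings unchanged. It follows that a space of small dimension which captures the low lying states cannot depend continuously and equivariantly on the couplings. We detect this obstruction on a small family of samples. Each of them has the law of the original one, and differs from it on $O(L^{d-1})$ edges. Some member of the family must then have many low lying states. As this property is measured by gauge invariant Lipschitz functions, concentration of measure carries it back to the original sample, at the price of an energy $O(L^{(d-1)/2})$.

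The principle that a change of sign along a loop forces a degeneracy inside the loop goes back to Herzberg and Longuet-Higgins \cite{HL}. The parametrization of sign patterns by a sphere, through which we apply the Borsuk--Ulam Theorem, is the one familiar from the Hobby--Rice Theorem \cite{HR}. The probabilistic tools are standard.

Section \ref{secprel} fixes the notation and recalls these tools. In Section \ref{secosc} we introduce the family of samples, and bound the oscillation of a gauge invariant function over it. Section \ref{secval} contains the topological argument and the main theorem. Section \ref{secgau} treats the Gaussian case, and ends with some comments on the scope of the results.

\section{preliminaries}
\label{secprel}

Let $d\geq2$ and $L\geq3$. We put
$$
\Lambda:=\{1,\dots,L\}^{d}\,,\qquad N:=L^{d}\,,\qquad n:=L^{d-1}\,.
$$
The set $E$ consists of the nearest neighbor edges of $\Lambda$, regarded either as a cube (free boundary conditions) or as a torus (periodic boundary conditions). The endpoints $e^{-},e^{+}$ of an edge are labelled so that $e^{+}$ is obtained by increasing one coordinate of $e^{-}$ by one, modulo $L$ on the torus. For $A\subset\Lambda$, $\partial A$ is the set of edges with exactly one endpoint in $A$.

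For $J\in\R^{E}$ and $\sigma,\tau\in\Omega:=\{-1,1\}^{\Lambda}$, the Hamiltonian and the overlap are
$$
H_{J}(\sigma):=-\sum_{e\in E}J_{e}\,\sigma(e^{-})\sigma(e^{+})\,,\qquad
R(\sigma,\tau):=\frac1N\sum_{x\in\Lambda}\sigma(x)\tau(x)\,.
$$
A {\it ground state} is a minimizer of $H_{J}$. We write $\sigma^{A}$ for the configuration $\sigma$ overturned on $A\subset\Lambda$, and $J^{D}$ for the couplings $J$ with the signs changed on $D\subset E$. The gauge symmetry reads
\begin{equation}
\label{gauge}
H_{J^{\partial S}}(\sigma^{S})=H_{J}(\sigma)\,,\qquad S\subset\Lambda\,.
\end{equation}
A function $f$ on $\R^{E}$ is {\it gauge invariant} if $f(J^{\partial S})=f(J)$ for all $J$ and $S$. It is {\it $b$--Lipschitz} if $|f(J)-f(J')|\leq b|J-J'|_{1}$, where $|\cdot|_{p}$ is the $\ell^{p}$ norm of $\R^{E}$.

In all the probabilistic statements, the $J_{e}$ are independent and have a common symmetric law with finite moments of every order. In particular, $J^{D}$ has the same law as $J$.\footnote{Thus, antiperiodic boundary conditions are covered as well.} The $L^{p}$ norm of a random variable is denoted by $\|\cdot\|_{p}$. The constants $C$ may depend on $d$, on the law of the couplings, and on the parameters $k,m,p,\kappa,\eps$ below, but on nothing else. In particular, they do not depend on $L$ or on the temperature.

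Put $K:=\max_{e}|J_{e}|$. As $\|K\|_{q}\leq(dN)^{1/q}\|J_{e}\|_{q}$ for every $q\geq1$, we have
\begin{equation}
\label{maxj}
\|K\|_{p}\leq CL^{1/4}\,,\qquad p\geq1\,.
\end{equation}

\begin{prop}
\label{conc}
Let $f$ be $b$--Lipschitz, $D\subset E$ and $p\geq2$.
\begin{itemize}
\item[(i)] We have $\|f(J^{D})-f(J)\|_{p}\leq Cb|D|^{1/2}$.
\item[(ii)] If the couplings are standard Gaussian, then
$$
\E|f(J^{D})-f(J)|^{p}\leq C|D|^{p/2-1}\sum_{e\in D}\E|\partial_{e}f(J)|^{p}\,.
$$
\end{itemize}
\end{prop}
\begin{proof}
(i) Condition on the moduli of all the couplings, and on the couplings outside $D$. Then $f(J)$ and $f(J^{D})$ have the same law, so it is enough to bound the centered $p$--th moment of $f(J)$. This is a function of independent signs, and the sign at $e$ changes it by at most $2b|J_{e}|$. By the bounded differences inequality (\cite{McD}), the centered moment is at most $Cb^{p}(\sum_{e\in D}J_{e}^{2})^{p/2}$. Now take the expectation and use H\"older's inequality.

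(ii) Condition on the couplings outside $D$. Again $f(J)$ and $f(J^{D})$ have the same law. The Maurey--Pisier inequality (\cite{P}) states that $\E|g-\E g|^{p}\leq C\,\E|\nabla g|_{2}^{p}$ for a Lipschitz function $g$ of a standard Gaussian vector, with $C$ depending only on $p$. The assertion follows by H\"older's inequality.
\end{proof}

We also need a discrete form of the Garsia--Rodemich--Rumsey estimate \cite{GRR}, of which we include the short proof. Let $Y$ be a random real function on $\{0,\dots,L\}^{\kappa}$. Denote by $\Sigma_{r}$ the sum of $|Y(a)-Y(a')|^{p}$ over the pairs such that $a'$ is obtained by increasing one coordinate of $a$ by $r$.

\begin{prop}
\label{grr}
Suppose that $p>2\kappa$, and that $\E\Sigma_{r}\leq M^{p}L^{\kappa}(r/L)^{p/2}$ for all $r\geq1$. Then
$$
\Big\|\max_{a,a'}|Y(a)-Y(a')|\Big\|_{p}\leq CM\,.
$$
\end{prop}
\begin{proof}
Let $h_{0}$ be the least integer with $2^{h_{0}}>L$. For $0\leq h\leq h_{0}$, let $Y_{h}(a)$ be the mean of $Y$ over the box $B_{h}(a)$ of the points at sup--distance less than $2^{h}$ from $a$. Each side of this box has between $2^{h-1}$ and $2^{h+1}$ points. We have $Y_{0}=Y$, and $Y_{h_{0}}$ is constant. For $h\geq1$, Jensen's inequality gives
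$$
|Y_{h}(a)-Y_{h-1}(a)|^{p}\leq C2^{-2\kappa h}\sum_{c,c'\in B_{h}(a)}|Y(c)-Y(c')|^{p}\,.
$$
Pass from $c$ to $c'$ by changing the coordinates one at a time, in order. A given step is used by at most $C2^{(\kappa-1)h}$ pairs $(c,c')$. Hence
$$
\E\max_{a}|Y_{h}(a)-Y_{h-1}(a)|^{p}
\leq C2^{-(\kappa+1)h}\sum_{r\leq2^{h+1}}\E\Sigma_{r}
\leq CM^{p}(2^{h}/L)^{p/2-\kappa}\,.
$$
It remains to take $p$--th roots and to sum over $h$.
\end{proof}

\section{oscillation of gauge invariant functions of the disorder}
\label{secosc}

In this section we construct a family of samples on which every gauge invariant Lipschitz function is constant up to $O(L^{(d-1)/2})$.

For $S,T\subset\Lambda$, define
$$
F(S,T):=\{e\in\partial S\,|\,e^{+}\in T\}\,,\qquad
F'(S,T):=\{e\in\partial T\,|\,e^{-}\in S\}\,.
$$
Both are additive in each argument with respect to the symmetric difference $\sd$. By checking one edge at a time, we get the Leibniz rule
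\begin{equation}
\label{leib}
\partial(S\cap T)=F(S,T)\sd F'(S,T)\,.
\end{equation}

List the sites in an order in which the first coordinate is nondecreasing, and let $S_{i}$, $0\leq i\leq N$, consist of the first $i$ sites. Define $T_{j}$, $0\leq j\leq N$, in the same way from a list in which the second coordinate is nondecreasing. Thus,
$$
S_{tn}=\{x\,|\,x_{1}\leq t\}\,,\qquad T_{sn}=\{x\,|\,x_{2}\leq s\}\,,\qquad 0\leq t,s\leq L\,.
$$
Let $\cT_{k}$ be the family of the sets $T_{j_{1}}\sd\cdots\sd T_{j_{k}}$. For a function $f$ on $\R^{E}$, consider the random variable\footnote{For $d=2$, $k=1$ and free boundary conditions, passing from $J$ to $J^{F(S_{tn},T_{sn})}$ with $0<t,s<L$ changes the frustration of a single plaquette, located at $(t+1/2,s+1/2)$.}
$$
\osc_{k}f:=\max_{0\leq i\leq N}\,\max_{T\in\cT_{k}}\big|f(J^{F(S_{i},T)})-f(J)\big|\,.
$$

\begin{prop}
\label{osc}
Let $f$ be gauge invariant and $b$--Lipschitz, $k\geq1$ and $p>2(k+1)$.
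\begin{itemize}
\item[(i)] We have $\|\osc_{k}f\|_{p}\leq CbL^{(d-1)/2}$.
\item[(ii)] Suppose that the couplings are standard Gaussian, that $|\nabla f|_{p}\leq1$ almost everywhere and, in the periodic case, that $f$ is invariant under the translations of the torus. Then
$$
\|\osc_{k}f\|_{p}\leq CL^{(d-1)/2}\big(L^{-d/p}+bL^{-1/4}\big)\,.
$$
\end{itemize}
\end{prop}
\begin{proof}
By Proposition \ref{conc}, for every $D\subset E$,
\begin{equation}
\label{weights}
\E|f(J^{D})-f(J)|^{p}\leq|D|^{p/2-1}\sum_{e\in D}w_{e}\,,
\end{equation}
where $w_{e}=Cb^{p}$ in case (i), and $w_{e}=C\,\E|\partial_{e}f|^{p}$ in case (ii). The sum $W:=\sum_{e}w_{e}$ is at most $Cb^{p}N$ in the first case, and at most $C$ in the second. On the torus $w$ is translation invariant, so that $w_{e}\leq W/N$.

Consider the increment of $f(J^{F(S,T)})$ when one of the two sets is changed. It has the same law as $f(J^{D})-f(J)$, where
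\begin{equation}
\label{incr}
D=\begin{cases}
F(S,T\sd T')&\text{if $T$ is replaced by $T'$},\\
F'(S\sd S',T)&\text{if $S$ is replaced by $S'$}.
\end{cases}
\end{equation}
Indeed, $J^{F(S,T)}$ has the law of $J$, and $F$ is additive. In the second line we have also used \eqref{leib} and the gauge invariance of $f$.

Put
$$
X(i,j_{1},\dots,j_{k}):=f\big(J^{F(S_{i},T_{j_{1}}\sd\cdots\sd T_{j_{k}})}\big)\,.
$$
We first treat the function $Y(t,s_{1},\dots,s_{k}):=X(tn,s_{1}n,\dots,s_{k}n)$ on $\{0,\dots,L\}^{k+1}$. When $s_{h}$ is increased by $r$, the set in \eqref{incr} is
$$
\{e\in\partial S_{tn}\,|\,s_{h}<e^{+}_{2}\leq s_{h}+r\}\,.
$$
When $t$ is increased by $r$, it is contained in
$$
\bigcup_{h=1}^{k}\{e\in\partial T_{s_{h}n}\,|\,t<e^{-}_{1}\leq t+r\}\,.
$$
In both cases $|D|\leq2krL^{d-2}$. We claim that the sum of $\sum_{e\in D}w_{e}$ over all the pairs occurring in $\Sigma_{r}$ is at most $CrL^{k-1}W$. With free boundary conditions, the condition that $D$ contains a given edge fixes one of the $k+1$ parameters, and confines another one to $r$ values. So each edge is counted at most $CrL^{k-1}$ times. On the torus there are at most $CL^{k+1}$ pairs, and each one contributes at most $2krL^{d-2}W/N$. This proves the claim.

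By \eqref{weights}, we obtain
$$
\E\Sigma_{r}\leq C(rL^{d-2})^{p/2-1}rL^{k-1}W
=C\,L^{(d-1)p/2}\,\frac{W}{N}\,L^{k+1}(r/L)^{p/2}\,.
$$
As $Y(0,\dots,0)=f(J)$, Proposition \ref{grr} yields
\begin{equation}
\label{coarse}
\big\|\max|Y-f(J)|\big\|_{p}\leq CL^{(d-1)/2}(W/N)^{1/p}\,.
\end{equation}

Let now $(i,j_{1},\dots,j_{k})$ be arbitrary, and put $t:=\lfloor i/n\rfloor$, $s_{h}:=\lfloor j_{h}/n\rfloor$. Starting from $(tn,s_{1}n,\dots,s_{k}n)$, we first replace $tn$ by $i$. As $S_{i}\setminus S_{tn}\subset\{x_{1}=t+1\}$, the corresponding set $D$ has at most $2kL^{d-2}$ edges. Then we replace each $s_{h}n$ by $j_{h}$. Every $e\in\partial S_{i}$ satisfies $e_{1}^{+}\in\{1,t+1,t+2\}$, and $T_{j_{h}}\setminus T_{s_{h}n}\subset\{x_{2}=s_{h}+1\}$. So in each of these steps $|D|\leq3dL^{d-2}$.

Take $q:=\max\{p,4d(k+1)\}$. By Proposition \ref{conc} (i),
$$
\|X(i,j_{1},\dots,j_{k})-Y(t,s_{1},\dots,s_{k})\|_{q}\leq CbL^{(d-2)/2}\,.
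$$
There are $(N+1)^{k+1}$ such differences. Hence the maximum of their moduli has $L^{q}$ norm at most $CbL^{(d-2)/2+1/4}$. Together with \eqref{coarse}, this gives
$$
\|\osc_{k}f\|_{p}\leq CL^{(d-1)/2}\big((W/N)^{1/p}+bL^{-1/4}\big)\,,
$$
which contains both assertions.
\end{proof}

\section{multiple valleys at the Fisher--Huse scale}
\label{secval}

We begin with the topological obstruction. For $S\subset\Lambda$, let $U_{S}$ be the operator on the Euclidean space $\R^{\Lambda}$ which changes the sign of the coordinates in $S$. We write $U_{i}:=U_{S_{i}}$, so that $U_{0}=I$ and $U_{N}=-I$. The coordinate vectors are denoted by $\delta_{x}$, and $\Sph^{k}$ is the unit sphere of $\R^{k+1}$.

\begin{prop}
\label{bu}
Let $1\leq r\leq k$. There are no continuous maps $P_{0},\dots,P_{N}$ from $\Sph^{k}$ to the orthogonal projections of rank $r$ on $\R^{\Lambda}$ such that, for all $i$, $z$ and $x$,
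\begin{itemize}
\item[(i)] $P_{0}$ and $P_{N}$ are constant,
\item[(ii)] $P_{i}(-z)=U_{i}P_{i}(z)U_{i}$,
\item[(iii)] $\|(I-P_{i+1}(z))P_{i}(z)\|<1/2$ and $\|P_{i}(z)\delta_{x}\|<1/2$.
\end{itemize}
\end{prop}
\begin{proof}
Suppose that such maps exist. We construct continuous nowhere vanishing maps $v_{i}:\Sph^{k}\to\R^{\Lambda}$ satisfying
$$
P_{i}(z)v_{i}(z)=v_{i}(z)\,,\qquad v_{i}(-z)=U_{i}v_{i}(z)\,.
$$
For $v_{0}$ we take a constant nonzero vector in the range of $P_{0}$. Given $v_{i}$, let $x$ be the only site of $S_{i+1}\setminus S_{i}$, and $\Pi$ the projection which annihilates the coordinate $x$. Put
$$
v_{i+1}(z):=P_{i+1}(z)\Pi v_{i}(z)\,.
$$
As $\Pi U_{i}=U_{i+1}\Pi$, (ii) gives $v_{i+1}(-z)=U_{i+1}v_{i+1}(z)$. Moreover, by (iii),
$$
\|v_{i+1}-v_{i}\|\leq|\langle P_{i}\delta_{x},v_{i}\rangle|+\|(I-P_{i+1})P_{i}v_{i}\|<\|v_{i}\|
$$
at every $z$, so $v_{i+1}$ does not vanish.

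Now $v_{N}$ is an odd continuous nowhere vanishing map from $\Sph^{k}$ to the range of $P_{N}$, a fixed space of dimension $r\leq k$. The Borsuk--Ulam Theorem (see e.g. \cite{Ma}) asserts that no such map exists.
\end{proof}

We apply this result to spectral projections attached to the low lying states. To make them depend continuously on the couplings, we add a strictly convex penalty to the free energy.

Fix $\beta\in(0,+\infty]$. For a probability measure $\nu$ on $\Omega$, define the free energy
$$
\cF_{J}(\nu):=\sum_{\sigma}\nu(\sigma)H_{J}(\sigma)+\frac1\beta\sum_{\sigma}\nu(\sigma)\log\nu(\sigma)\,,
$$
the last term being absent if $\beta=+\infty$, and the matrix
$$
Q(\nu)_{xy}:=\frac1N\sum_{\sigma}\nu(\sigma)\sigma(x)\sigma(y)\,.
$$
The latter is positive semidefinite, and its diagonal entries equal $1/N$. Its eigenvalues are denoted by $\ell_{1}(Q(\nu))\geq\ell_{2}(Q(\nu))\geq\cdots$, and their sum is $1$. For every $\tau\in\Omega$,
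\begin{equation}
\label{over}
\sum_{\sigma}\nu(\sigma)R(\sigma,\tau)^{2}=\frac1N\langle\tau,Q(\nu)\tau\rangle\leq\ell_{1}(Q(\nu))\,.
\end{equation}
For $\lambda>0$, we put
$$
\Psi_{J}(\nu):=\cF_{J}(\nu)+\lambda\hs{Q(\nu)}^{2}\,,
$$
where $\hs{\cdot}$ is the Hilbert--Schmidt norm.

\begin{prop}
\label{pen}
All the minimizers of $\Psi_{J}$ have the same matrix $Q_{J}$, and the following assertions hold.
\begin{itemize}
\item[(i)] $Q_{J^{\partial S}}=U_{S}Q_{J}U_{S}$.
\item[(ii)] $\hs{Q_{J}-Q_{J'}}^{2}\leq|J-J'|_{1}/\lambda$.
\item[(iii)] For each $\eta>0$ and $r\leq N$, there is a gauge invariant $2$--Lipschitz function $f_{r}$ such that, for all $J,J'$,
$$
|\ell_{r}(Q_{J})-\ell_{r}(Q_{J'})|\leq\frac{\eta}{4}+\frac{|f_{r}(J)-f_{r}(J')|}{\lambda\eta}\,.
$$
\end{itemize}
\end{prop}
\begin{proof}
Let $\nu_{J}$ be a minimizer, $G(J)$ the minimum, and $Q_{J}:=Q(\nu_{J})$. As $\cF_{J}$ is convex and $Q$ is affine, we have for $0<t<1$,
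\begin{align*}
G(J)&\leq\Psi_{J}\big((1-t)\nu_{J}+t\nu\big)\\
&\leq(1-t)G(J)+t\Psi_{J}(\nu)-\lambda t(1-t)\hs{Q(\nu)-Q_{J}}^{2}\,.
\end{align*}
Letting $t\to0$, we get
\begin{equation}
\label{strong}
\Psi_{J}(\nu)\geq G(J)+\lambda\hs{Q(\nu)-Q_{J}}^{2}\,.
\end{equation}
This proves the uniqueness of $Q_{J}$, and (i) follows from \eqref{gauge}.

Notice that $|\Psi_{J}(\nu)-\Psi_{J'}(\nu)|\leq|J-J'|_{1}$ for every $\nu$. By adding \eqref{strong} for the pairs $(J,\nu_{J'})$ and $(J',\nu_{J})$, we obtain (ii).

To prove (iii), put
$$
G_{r}(J):=\min_{\nu}\big\{\Psi_{J}(\nu)+\lambda\eta\,\ell_{r}(Q(\nu))\big\}\,,\qquad f_{r}:=G_{r}-G\,.
$$
Both $G$ and $G_{r}$ are gauge invariant and $1$--Lipschitz. The choice $\nu=\nu_{J}$ gives $f_{r}(J)\leq\lambda\eta\,\ell_{r}(Q_{J})$. On the other hand, \eqref{strong} and Weyl's inequality $|\ell_{r}(Q)-\ell_{r}(Q')|\leq\hs{Q-Q'}$ give
$$
f_{r}(J)\geq\lambda\eta\,\ell_{r}(Q_{J})+\lambda\min_{y\geq0}(y^{2}-\eta y)
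=\lambda\eta\big(\ell_{r}(Q_{J})-\eta/4\big)\,.
$$
Hence $\ell_{r}(Q_{J})-f_{r}(J)/(\lambda\eta)\in[0,\eta/4]$ for every $J$, which implies (iii).
\end{proof}

We now show that a penalty of order $L^{(d-1)/2}$ suffices to make all the eigenvalues of $Q_{J}$ small.

\begin{thm}
\label{spread}
Let $k\geq1$ be an integer with $N>8k^{2}$, and let $p\geq1$, $\beta\in(0,+\infty]$, $u>0$. With probability at least $1-Cu^{-p}$, there is a probability measure $\nu$ on $\Omega$ such that
$$
\cF_{J}(\nu)\leq\min\cF_{J}+uL^{(d-1)/2}\,,\qquad\ell_{1}(Q(\nu))\leq\frac2k\,.
$$
\end{thm}
\begin{proof}
Take $\lambda:=uL^{(d-1)/2}$ and $\eta:=1/(4k^{2})$ in Proposition \ref{pen}. By Proposition \ref{osc} (i), \eqref{maxj} and Markov's inequality, the event
\begin{equation}
\label{good}
\max_{r\leq k+1}\osc_{k}f_{r}\leq\frac{\lambda\eta^{2}}{4}\,,\qquad 16dkK\leq\lambda\eta^{2}
\end{equation}
has probability at least $1-Cu^{-p}$. Fix $J$ in this event, and let $\nu$ minimize $\Psi_{J}$. The penalty takes values in $[0,\lambda]$, so $\cF_{J}(\nu)\leq\min\cF_{J}+\lambda$.

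Suppose that $\ell_{1}(Q_{J})>2/k$. As $\ell_{k+1}(Q_{J})<1/k$, there is $r\leq k$ such that
\begin{equation}
\label{gap}
\ell_{r}(Q_{J})-\ell_{r+1}(Q_{J})>1/k^{2}=4\eta\,.
\end{equation}
We construct maps which contradict Proposition \ref{bu}.

For $z=(z_{0},\dots,z_{k})\in\Sph^{k}$, cut $[0,N]$ into consecutive intervals of lengths $Nz_{0}^{2},\dots,Nz_{k}^{2}$. Let $I_{z}$ be the union of those for which $z_{h}<0$. If $y$ is the only site of $T_{j}\setminus T_{j-1}$, let $\chi_{z}(y)$ be the length of $I_{z}\cap[j-1,j]$. Then $\chi_{z}(y)\in[0,1]$ is continuous in $z$, and $\chi_{-z}=1-\chi_{z}$. Define
$$
J^{i,z}_{e}:=\begin{cases}
\big(1-2\chi_{z}(e^{+})\big)J_{e}&\text{if }e\in\partial S_{i}\,,\\
J_{e}&\text{otherwise}.
\end{cases}
$$
We have
\begin{equation}
\label{fam}
J^{0,z}=J^{N,z}=J\,,\quad J^{i,-z}=(J^{i,z})^{\partial S_{i}}\,,\quad
|J^{i+1,z}-J^{i,z}|_{1}\leq4dK\,.
\end{equation}

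Let $T$ be the set of the sites $y\in T_{j}\setminus T_{j-1}$ for which $I_{z}$ contains a right neighborhood of $j-1$. As there are $k$ cut points, $\chi_{z}$ differs from the indicator of $T$ on at most $k$ sites. Hence
$$
|J^{i,z}-J^{F(S_{i},T)}|_{1}\leq2dkK\,.
$$
For the same reason, this indicator changes value at most $k$ times along the second list, so $T$ or its complement belongs to $\cT_{k}$. Since $F(S_{i},\Lambda\setminus T)=F(S_{i},T)\sd\partial S_{i}$, a gauge invariant function does not distinguish the two cases. By \eqref{good} we get, for $h\leq k+1$,
$$
|f_{h}(J^{i,z})-f_{h}(J)|\leq\osc_{k}f_{h}+4dkK\leq\lambda\eta^{2}/2\,.
$$

Write $Q_{i,z}:=Q_{J^{i,z}}$. By Proposition \ref{pen} (iii), its first $k+1$ eigenvalues are within $\eta$ of those of $Q_{J}$. Let $c$ be the midpoint of the gap \eqref{gap}, so that $c>2\eta$. For all $i$ and $z$, the first $r$ eigenvalues of $Q_{i,z}$ are larger than $c+\eta$, and the others are smaller than $c-\eta$. Let $P_{i}(z)$ be the spectral projection corresponding to the first $r$.

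Take two of these matrices $Q,Q'$, with projections $P,P'$. If $Qv=av$ and $Q'v'=a'v'$, then $\langle v',(Q-Q')v\rangle=(a-a')\langle v',v\rangle$. Summing the squares over orthonormal bases of eigenvectors for the ranges of $P$ and $I-P'$, we get the Davis--Kahan bound (\cite{DK})
\begin{equation}
\label{dk}
\hs{(I-P')P}\leq\frac{\hs{Q-Q'}}{2\eta}\,.
\end{equation}
As $P-P'=(I-P')P-P'(I-P)$, it follows from Proposition \ref{pen} (ii) that each $P_{i}$ is continuous.

Properties (i) and (ii) of Proposition \ref{bu} follow from \eqref{fam} and Proposition \ref{pen} (i). As for (iii), we have
$$
\hs{Q_{i+1,z}-Q_{i,z}}^{2}\leq4dK/\lambda\leq\eta^{2}/4\,,
$$
so \eqref{dk} gives $\|(I-P_{i+1}(z))P_{i}(z)\|\leq1/4$. Finally, $2\eta P_{i}(z)\leq Q_{i,z}$, whence
$$
\|P_{i}(z)\delta_{x}\|^{2}\leq\frac{1}{2\eta N}=\frac{2k^{2}}{N}<\frac14\,.
$$
This is the desired contradiction.
\end{proof}

We can now prove our main result. For $\beta<+\infty$, let $\mu_{J,\beta}$ be the Gibbs measure, proportional to $e^{-\beta H_{J}}$.

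\begin{thm}
\label{main}
Let $m\geq1$, $\eps>0$ and $p\geq1$. There are constants $C$ and $L_{0}$ such that the following assertions hold for all $L\geq L_{0}$ and $u>0$.
\begin{itemize}
\item[(i)] With probability at least $1-Cu^{-p}$, for every ground state $\sigma_{0}$ there are $\sigma_{1},\dots,\sigma_{m}\in\Omega$ such that
\begin{align*}
H_{J}(\sigma_{a})-H_{J}(\sigma_{0})&\leq uL^{(d-1)/2}\,,&&1\leq a\leq m\,,\\
|R(\sigma_{a},\sigma_{b})|&\leq\eps\,,&&0\leq a<b\leq m\,.
\end{align*}
\item[(ii)] For each $\beta\in(0,+\infty)$, with probability at least $1-Cu^{-p}$ we have, for every $\tau\in\Omega$,
$$
\mu_{J,\beta}\big\{\sigma\,\big|\,|R(\sigma,\tau)|\leq\eps\big\}\geq\frac14\exp\big(-\beta uL^{(d-1)/2}\big)\,.
$$
\end{itemize}
\end{thm}
\begin{proof}
Choose an integer $k>4m/\eps^{2}$, and let $\nu$ be given by Theorem \ref{spread} with $u/2$ in place of $u$. By \eqref{over}, for every $\tau$,
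\begin{equation}
\label{small}
\nu\big\{\sigma\,\big|\,|R(\sigma,\tau)|>\eps\big\}\leq\frac{2}{k\eps^{2}}<\frac{1}{2m}\,.
\end{equation}

(i) Take $\beta=+\infty$. By Markov's inequality, the configurations with energy at most $\min H_{J}+uL^{(d-1)/2}$ have $\nu$--measure at least $1/2$. By \eqref{small}, we can choose $\sigma_{1},\dots,\sigma_{m}$ among them, one after another.

(ii) The relative entropy of $\nu$ with respect to $\mu_{J,\beta}$ equals $\beta(\cF_{J}(\nu)-\min\cF_{J})$, so it is at most $\beta uL^{(d-1)/2}/2$. By restricting both measures to a two set partition, we see that it is at least $-\nu(B)\log\mu_{J,\beta}(B)-\log2$ for every nonempty $B\subset\Omega$. The set in the statement has $\nu$--measure at least $1/2$ by \eqref{small}, and the assertion follows.
\end{proof}

\section{energy versus interface size for Gaussian couplings}
\label{secgau}

In this section the couplings are standard Gaussian. For a ground state $\sigma$, which is almost surely unique up to the sign, we put $\Delta(A):=H_{J}(\sigma^{A})-H_{J}(\sigma)$. Notice that $A$ is macroscopic if and only if $|R(\sigma,\sigma^{A})|\leq1/2$. In this case,\footnote{Join each $x\in A$ to each $y\notin A$ by the path in the cube which adjusts the coordinates in order. There are at least $3N^{2}/16$ such paths. Each one meets $\partial A$, and an edge lies on at most $L^{d+1}$ of them.}
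\begin{equation}
\label{iso}
|\partial A|\geq\frac{3}{16}L^{d-1}\,.
\end{equation}

We show that the Fisher--Huse bound improves unless the interface fills the volume. Since we look for a single excitation, we can take $k=1$, and replace the Borsuk--Ulam Theorem with a parity argument. Call a triple $(\tau_{1},\tau_{2},\tau_{3})$ of configurations {\it twisted} if
$$
R(\tau_{1},\tau_{2})R(\tau_{2},\tau_{3})R(\tau_{3},\tau_{1})\leq0\,.
$$
This property is preserved when a member is replaced by its opposite, and when the same set is overturned in all three.

\begin{prop}
\label{twist}
The following assertions hold.
\begin{itemize}
\item[(i)] If $(\tau_{1},\tau_{2},\tau_{3})$ is twisted and $\sigma\in\Omega$, then $\tau_{a}=\sigma^{A}$ for some $a$ and some macroscopic $A$.
\item[(ii)] For every $J$, there are indices $i,j$ and a twisted triple, each of whose members is a ground state for some couplings $J'$ with $|J'-J^{F(S_{i},T_{j})}|_{1}\leq6dK$.
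\end{itemize}
\end{prop}
\begin{proof}
(i) Otherwise, after changing their signs if necessary, all the $\tau_{a}$ differ from $\sigma$ on fewer than $N/4$ sites. Then any two of them differ on fewer than $N/2$ sites, so the three overlaps are positive.

(ii) Fix a ground state $\sigma$ for $J$. Attach to each point $(i,j)$ of $\{0,\dots,N\}^{2}$ a ground state for $J^{F(S_{i},T_{j})}$, as follows. On the side $j=N$ we have $F(S_{i},T_{j})=\partial S_{i}$, and by \eqref{gauge} we can take $\sigma^{S_{i}}$. At the other boundary points $F(S_{i},T_{j})=\emptyset$, and we take $\sigma$. In the interior the choice is arbitrary.

Cut each unit square into two triangles. Label each segment with the overlap of the configurations at its ends. All the boundary labels are positive, except the one between $(N,N-1)$ and $(N,N)$, which is $R(\sigma,-\sigma)=-1$. Now multiply the three labels of each triangle, and take the product over all the triangles. Each interior label occurs twice and each boundary label once, so the result is not positive. Hence some triangle carries a twisted triple.

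A unit step in $i$ changes $F(S_{i},T_{j})$ by at most $2d$ edges, and a unit step in $j$ by at most $d$. Thus, any vertex $(i,j)$ of that triangle has the required property.
\end{proof}

\begin{thm}
\label{gauss}
For every $p>4$, there is a random variable $\xi$ with $\|\xi\|_{p}\leq C$ such that some macroscopic set $A$ satisfies
$$
\Delta(A)\leq\xi\,L^{(d-1)/2}\bigg(\frac{|\partial A|}{L^{d}}\bigg)^{1/p}\,.
$$
\end{thm}
\begin{proof}
Define
$$
\rho(J,\tau):=\max_{B\subset\Lambda}\frac{H_{J}(\tau)-H_{J}(\tau^{B})}{2\max\{|\partial B|,n\}^{1/p}}\,,\qquad
f(J):=\min\,\max_{a=1,2,3}\rho(J,\tau_{a})\,,
$$
where the minimum runs over the twisted triples. By \eqref{gauge}, $f$ is gauge invariant. On the torus it is translation invariant as well.

Each fraction above is a linear form in $J$. Its coefficients have modulus $\max\{|\partial B|,n\}^{-1/p}$ on $\partial B$, and vanish elsewhere. So they have $\ell^{p}$ norm at most $1$, and $\ell^{\infty}$ norm at most $b:=n^{-1/p}$. It follows that $\rho(\,\cdot\,,\tau)$ and $f$ are $b$--Lipschitz. Off a finite union of hyperplanes, $f$ coincides locally with one of these forms, so $|\nabla f|_{p}\leq1$ almost everywhere.

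If $\tau$ is a ground state for $J'$, then $\rho(J',\tau)=0$. By Proposition \ref{twist} (ii), there are $i,j$ with $f(J^{F(S_{i},T_{j})})\leq6dKb$. Therefore
$$
0\leq f(J)\leq\osc_{1}f+6dKb\,.
$$
As $p>4$, we have $bL^{-1/4}\leq L^{-d/p}$, and $bL^{1/4}\leq L^{(d-1)/2-d/p}$. Hence Proposition \ref{osc} (ii) and \eqref{maxj} give
$$
\|f(J)\|_{p}\leq CL^{(d-1)/2-d/p}\,.
$$

Let $\sigma$ be a ground state, and take a triple attaining $f(J)$. By Proposition \ref{twist} (i), one of its members is $\sigma^{A}$ with $A$ macroscopic. Choosing $B=A$ in $\rho(J,\sigma^{A})$, and using \eqref{iso}, we get
$$
\Delta(A)\leq2f(J)\max\{|\partial A|,n\}^{1/p}\leq Cf(J)|\partial A|^{1/p}\,.
$$
It is enough to put $\xi:=Cf(J)L^{d/p-(d-1)/2}$.
\end{proof}

\begin{cor}
\label{quest}
For every $\gamma<1/4$ there is a constant $C$, depending only on $d$ and $\gamma$, such that
$$
\E\min_{A}\frac{\Delta(A)}{\sqrt{|\partial A|}}\leq CL^{-\gamma}\,,\qquad
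\E\min_{A}\frac{\Delta(A)}{|\partial A|}\leq CL^{-(d-1)/2-\gamma}\,,
$$
where $A$ runs over the macroscopic sets.
\end{cor}
\begin{proof}
We can suppose $\gamma>0$, and take $p=1/\gamma$ in Theorem \ref{gauss}. After division by $\sqrt{|\partial A|}$ or by $|\partial A|$, the bound is decreasing in $|\partial A|$. Now apply \eqref{iso}.
\end{proof}

We end with two comments on the scope of these results.

The proof of Theorem \ref{spread} uses little about the model. It needs that $\cF_{J}$ is convex and continuous on a compact convex set of states and $1$--Lipschitz in $J$, that $Q$ is affine and positive semidefinite with diagonal $1/N$, and that both are gauge covariant. These properties also hold for the quantum spin glass in a deterministic transverse field. There $\nu$ is a density matrix, the entropy is that of von Neumann, $Q$ is formed with the $z$ components of the spins, and the gauge transformations are products of Pauli matrices $\sigma^{x}$. Theorem \ref{spread} is therefore valid for that model, with the same proof.

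On the other hand, the global spin flip enters in an essential way, through the identity $\partial\Lambda=\emptyset$. For this reason we do not cover fixed boundary spins, which are allowed in \cite{C2}. Nor do we prove \eqref{fh} for connected droplets confined to a box inside an infinite volume ground state, which is the setting of \cite{FH1, FH2}. Finally, our estimates are upper bounds only. They do not decide whether the cost of a macroscopic excitation diverges with $L$, which is where the competing scenarios disagree.

\end{document}
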